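\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}

\title{Kato manifolds and birational dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To every birational self-map $g$ of a projective manifold $Y$ of dimension $l$ we attach a compact non-exact locally conformally K\"ahler manifold of dimension $l+2$, whose meromorphic functions are the $g$-invariant rational functions on $Y$. For simply connected $Y$, the bimeromorphic class of this manifold determines $g$ up to birational conjugacy. The manifold can be chosen to contain a global spherical shell if $Y$ is rational, and it can contain one only if $Y$ has a decomposition of the diagonal. In particular, every Cremona transformation is realized by a Kato manifold. We also prove that the algebraic reduction of any Kato manifold is rationally connected, that every stably rational variety occurs, and that the Artin--Mumford threefold occurs as well.
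\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Kato manifold} is a compact complex manifold containing a global spherical shell, that is, a copy of a neighbourhood of the unit sphere of $\CC^n$ which does not disconnect it. By \cite{K1}, such a manifold is built from a modification $\pi:\hat B\to B$ of a ball at finitely many points and an embedding $\sigma:B\to\hat B$: one removes $\sigma(B)$ and identifies the two boundary spheres. By the recent proof of the global spherical shell conjecture \cite{OA}, this construction gives all minimal class VII surfaces with $b_2>0$.

In higher dimension, Kato manifolds are a main source of \emph{locally conformally K\"ahler} (lcK) metrics. Brunella \cite{Br} constructed such metrics on Kato surfaces. Istrati, Otiman and Pontecorvo \cite{IOP} extended his argument to all dimensions when $\pi$ is a sequence of smooth blow-ups, and a criterion for general $\pi$ is given in \cite{IOPR}. The examples studied in detail in these two papers are toric, with a monomial germ $\pi\circ\sigma$. Among them are non-exact lcK manifolds of dimension $n$ whose algebraic reduction is $\PP^{n-2}$.

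It is natural to ask how large the class is beyond the toric case, which algebraic reductions occur, and what the presence of a spherical shell forces. For algebraic dimension $n-1$ the picture is rigid: Ornea, Verbitsky and Vuletescu \cite{OVV} show that a non-K\"ahler lcK manifold is then bimeromorphic to an isotrivial elliptic fibration. Our first result shows that, in general, lcK geometry contains all birational dynamical systems.

\begin{thm*}[see Theorems \ref{existence}, \ref{invariants} and \ref{rigidity}]
Let $g$ be a birational self-map of a projective manifold $Y$ of dimension $l\geq1$. There is a compact non-exact lcK manifold $M_g$ of dimension $l+2$ and Kodaira dimension $-\infty$ with
\[
\pi_1(M_g)\cong\pi_1(Y)\rtimes\ZZ,\qquad \CC(M_g)\cong\CC(Y)^g .
\]
If $Y$ and $Y'$ are simply connected and $M_g$ is bimeromorphic to $M_{g'}$, then $(Y,g)$ and $(Y',g')$ are birationally conjugate.
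\end{thm*}

The manifolds $M_g$ come from Kato's gluing, with the ball replaced by a neighbourhood of the vertex of a cone. Whether the vertex can be made smooth is a rationality question for $Y$.

\begin{thm*}[see Theorems \ref{existence} and \ref{obstruction}]
If $Y$ is rational, then $M_g$ can be chosen to be a Kato manifold. Conversely, suppose that $Y$ is simply connected and that a finite unramified cover of $M_g$ is bimeromorphic to a Kato manifold. Then the generic point of $Y$ is $R$-equivalent over $\CC(Y)$ to a complex point. In particular, $Y$ is rationally connected and has a decomposition of the diagonal.
\end{thm*}

Thus a bimeromorphic classification of lcK Kato manifolds of dimension $n$ has to distinguish all conjugacy classes of the Cremona group in $n-2$ variables. For algebraic reductions we obtain the following.

\begin{thm*}[see Theorem \ref{reduction}]
The algebraic reduction of a Kato manifold is rationally connected. Every stably rational variety is the algebraic reduction of an lcK Kato manifold. So is the Artin--Mumford threefold, which is not stably rational.
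\end{thm*}

We do not close the gap between the necessary and the sufficient conditions in the last two theorems, except when the variety has dimension at most two. Nor do we settle the conjecture of Ornea and Verbitsky on the Hodge decomposition of lcK manifolds, which Perri \cite{P} has proved for Kato manifolds.

Several ingredients have a history. Kato data with a singular vertex appear for surfaces in \cite{K2}, \cite{FFR} and \cite{R}. Compact manifolds were attached to H\'enon maps in \cite{DO}, and to some polynomial automorphisms of $\CC^3$ in \cite{OR}, by using an attracting fixed point at infinity. The metric is obtained by Brunella's method, and the valuation from which we recover $g$ is an eigenvaluation in the sense of Favre and Jonsson \cite{FJ}. A general birational map has no attracting point, and it has a complicated indeterminacy locus. The new step is to add two variables and multiply them by a high power of a function vanishing on all the bad loci. This turns any $g$ into a contracting germ of Kato type.

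Section \ref{secKato} sets up Kato data over a cone, and Section \ref{secLCK} constructs the lcK metrics. The manifolds $M_g$ are defined in Section \ref{secMg}. We compute their analytical invariants in Section \ref{secInv} and recover $g$ from them in Section \ref{secRec}. Section \ref{secGSS} treats global spherical shells and algebraic reductions.

\subsection*{Notation}
Throughout, $X\subset\CC^k$ is a normal affine cone of dimension $n\geq2$, smooth outside its vertex $0$. We write $R$ for its coordinate ring, $x_1,\dots,x_k$ for the coordinates, $\mm\subset R$ for the ideal of $0$, and $\OO$ for the analytic local ring at $0$. We put $\rho=\|x\|^2$, $B_r=X\cap\{\|x\|<r\}$ and $X_h=\{h\neq0\}$. The field of meromorphic functions of a compact manifold $M$ is $\CC(M)$. Algebraic reductions are taken up to birational equivalence. Valuations are real-valued and trivial on $\CC$.

\section{Kato data over a cone}\label{secKato}

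\begin{defi}
A \emph{Kato data over $X$} consists of a proper modification $\pi:\hat B\to B_{2r}$, biholomorphic over $B_{2r}\setminus\{0\}$, and an open embedding $\sigma:B_{2r}\to\hat B$. We require that $\hat B$ be smooth outside $\sigma(0)$, and that $F=\pi\circ\sigma$ satisfy $\|F(x)\|\leq c\|x\|$ for some $c<1$.
\end{defi}

Let $W=\pi^{-1}(\overline B_r)\setminus\sigma(B_r)$. This is a connected compact manifold with boundary components $\partial_+W=\pi^{-1}(\partial B_r)$ and $\partial_-W=\sigma(\partial B_r)$. Identifying them by $\sigma\circ\pi$ gives a compact complex manifold $M=M(\pi,\sigma)$. Shrinking $r$ only changes the fundamental domain $W$, and we do so freely.

If $X=\CC^n$, then $M$ is a Kato manifold. Conversely, every Kato manifold is a modification of one of this form, where $\pi$ may be an isomorphism; see \cite{K1} and \cite[Section 1]{IOP}.

The manifold $M$ has an infinite cyclic cover $\tilde M=\bigcup_{j\in\ZZ}W_j$, in which $\partial_-W_j$ is glued to $\partial_+W_{j+1}$. Let $\gamma$ be the deck transformation sending $W_j$ to $W_{j+1}$. Let $\tilde M_j$ be the interior of $\bigcup_{i\geq j}W_i$. These sets are the neighbourhoods of the \emph{positive end} of $\tilde M$. The maps $F^{i-j}\circ\pi$ on the pieces $W_i$ glue to a holomorphic map $p_j:\tilde M_j\to B_r$, and
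\[
p_j\circ\gamma=F\circ p_j,\qquad p_{j+1}\circ\gamma=p_j .
\]

Let $\KK$ be the field of germs of meromorphic functions at the positive end. Let $\nn\subset\KK$ be the set of holomorphic germs which tend to $0$ at this end. Since $p_0$ tends to $0$ there, $p_0^*$ identifies $\Frac\OO$ with a subfield of $\KK$, on which $\gamma^*=F^*$.

\begin{lem}\label{end}
We have
\[
\KK=\bigcup_{j\geq0}(\gamma^*)^{-j}\Frac\OO,\qquad \nn=\bigcup_{j\geq0}(\gamma^*)^{-j}(\mm\OO),
\]
and $\CC(M)$ is the fixed field of $\gamma^*$ in $\KK$. A holomorphic germ at the negative end which tends to $0$ there is identically zero.
\end{lem}

\begin{proof}
Outside $F^{-1}(0)$, the map $F$ is injective and locally biholomorphic. Given $z_0\in B_r\setminus\{0\}$, there is therefore a unique maximal sequence $z_0,z_1,\dots$ in $B_r$ with $F(z_{i+1})=z_i$. It has a last term $z_e$, because $\|z_{i+1}\|\geq\|z_i\|/c$. The point $\pi^{-1}(z_e)$ of $W_{j+e}$ is the only preimage of $z_0$ under $p_j$. Hence $p_j$ is biholomorphic over $B_r\setminus\{0\}$.

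A meromorphic (resp.\ holomorphic) function on $\tilde M_j$ thus comes from one on $B_r\setminus\{0\}$. The latter extends across $0$, since $X$ is normal and $n\geq2$. In the holomorphic case, its value at $0$ is the limit at the positive end. This gives the two formulas. An invariant germ extends to $\tilde M$ by translation, which gives the description of $\CC(M)$.

Finally, let $f$ be holomorphic on $\bigcup_{i<j_0}W_i$, and let $j<j_0-1$. Near $\partial_+W_j$, we may view $f$ as a function on a neighbourhood of $\partial B_r$. By Hartogs' theorem on normal Stein spaces, it extends to a holomorphic function $f_j$ on $B_r$, and $|f_j|\leq\sup_{\partial_+W_j}|f|$. By the identity principle, $f=f_j\circ p_j$ on $\bigcup_{j\leq i<j_0}W_i$. Letting $j\to-\infty$ proves the last claim.
\end{proof}

We now give an algebraic way of producing Kato data.

\begin{defi}
A morphism $F:X\to X$ is \emph{admissible} if there are non-zero $h,a\in\mm$ such that $F$ restricts to an isomorphism $X_h\to X_a$ and $F^*\mm\subset h^2R$.
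\end{defi}

\begin{lem}\label{data}
Let $F$ be admissible. There are an $\mm$-primary ideal $J$, with blow-up $\pi:\hat X\to X$, and an open embedding $\sigma:X\to\hat X$, such that $\pi\circ\sigma=F$ and $\hat X$ is smooth outside $\sigma(0)$.
\end{lem}

\begin{proof}
The map $F^*:R_a\to R_h$ is an isomorphism. After replacing $a$ by a power, we find $b_i\in R$ with $F^*b_i=x_i\,F^*a$ for all $i$. Evaluating at $0$ shows that $b_i\in\mm$. Since $F^*a$ is a unit of $R_h$, it divides some $h^e$, and so $F^*(\mm^e)\subset (F^*a)R$. Consequently
\[
I=(a,b_1,\dots,b_k)+\mm^e
\]
is $\mm$-primary and $F^*I\subset(F^*a)R$.

It follows that $F^*$ maps the subring $R[I/a]$ of $R_a$ injectively into $R$. It is onto, because $b_i/a$ is sent to $x_i$. Thus $F$ lifts to an isomorphism $\sigma$ from $X$ onto the chart $\Spec R[I/a]$ of the blow-up of $I$.

The singular points of this blow-up other than $\sigma(0)$ form a closed set, which lies over $0$ and misses $\sigma(X)$. We resolve them by blow-ups with centres over that set \cite{H}. The composition of all these blow-ups is the blow-up of a single ideal $J$ cosupported at $0$, by \cite[Lemme 5.1.4]{RG}.
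\end{proof}

An admissible map satisfies $\|F(x)\|=O(\|x\|^2)$ at $0$. Hence $(\pi,\sigma)$ restricts to a Kato data over $X$ for all small $r$.

\section{Locally conformally K\"ahler metrics}\label{secLCK}

A K\"ahler form on $\tilde M$ which $\gamma$ multiplies by a constant different from $1$ defines a conformal class of lcK metrics on $M$. Their fundamental forms satisfy $d\Omega=\theta\wedge\Omega$ with $\theta$ closed and not exact. Such a metric is called \emph{exact} if $\Omega=d\eta-\theta\wedge\eta$ for some one-form $\eta$. In that case the K\"ahler form on $\tilde M$ is exact.

The next proof is that of Brunella \cite{Br}, in the form given in \cite{IOP}. We include it to show that the singular vertex causes no difficulty.

\begin{thm}\label{lck}
Let $n\geq3$, and let $(\pi,\sigma)$ be obtained from an admissible map by Lemma \ref{data}. Then $M(\pi,\sigma)$ carries a non-exact lcK metric.
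\end{thm}

\begin{proof}
Generators $c_0,\dots,c_s$ of $J$ embed $\hat X$ in $\CC^k\times\PP^s$. We choose them so that $\sigma(0)=(0,[1:0:\dots:0])$. Let $\omega_0$ be the restriction of the product K\"ahler form, and let $E=\pi^{-1}(0)$. Then
\[
\omega_0=dd^c\Big(\rho+\log\sum|c_i|^2\Big)\quad\text{on }\hat X\setminus E=X\setminus\{0\}.
\]
In affine coordinates $\zeta$ on $\PP^s$, the function $\rho+\log(1+\|\zeta\|^2)$ is a potential near $\sigma(0)$. Its pull-back $\varphi$ by $\sigma$ is defined near $\overline B_{r_1}$ for some small $r_1$. It vanishes at $0$ and is positive elsewhere.

Choose $\varepsilon>0$ with $\varepsilon(1+\rho)<\varphi$ on $\partial B_{r_1}$. Let $\tilde\varphi$ be a regularized maximum \cite[Lemma I.5.18]{D} of $\varphi$ and $\varepsilon(1+\rho)$, equal to $\varphi$ near $\partial B_{r_1}$ and to $\varepsilon(1+\rho)$ near $0$. Put
\[
\omega_1=\omega_0+dd^c\big((\tilde\varphi-\varphi)\circ\sigma^{-1}\big).
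\]
This is a K\"ahler form on $\hat X\setminus\{\sigma(0)\}$. On $X\setminus\{0\}$ it equals $dd^c\psi$ for a smooth function $\psi$.

The set $E$ is projective of dimension $n-1\geq2$, so it contains a compact curve $C$ which avoids $\sigma(0)$. Take $r$ so small that $\sigma(\overline B_r)$ misses $C$, and that on $B_{2r}$ we have $\tilde\varphi=\varepsilon(1+\rho)$ and $\|F(x)\|\leq\|x\|/4$.

Next choose constants $\mu>\varepsilon$ and $\mu'$ such that $\mu\rho-\mu'<\psi$ on $\partial B_{r/2}$ and $\mu\rho-\mu'>\psi$ on $\partial B_r$. Between these two hypersurfaces, replace $\psi$ by a regularized maximum of $\psi$ and $\mu\rho-\mu'$. This changes nothing on $\sigma(B_{2r})\subset\pi^{-1}(B_{r/2})$. We obtain a K\"ahler form $\omega$ on $W$ with
\[
\omega=\mu\,\pi^*dd^c\rho\ \text{ near }\partial_+W,\qquad \sigma^*\omega=\varepsilon\,dd^c\rho\ \text{ near }\partial B_r .
\]
The forms $(\varepsilon/\mu)^j\omega$ on the pieces $W_j$ therefore glue to a K\"ahler form on $\tilde M$, which $\gamma$ multiplies by $\varepsilon/\mu$. It is not exact, since $W$ contains the compact curve $C$.
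\end{proof}

\section{The manifolds $M_g$}\label{secMg}

Let $Y$ be a projective manifold of dimension $l\geq1$, let $g$ be a birational self-map of $Y$, and put $n=l+2$. Choose a very ample line bundle $L$ such that $S=\bigoplus_eH^0(Y,L^e)$ is generated by $S_1$. The map $g$ is given by elements of $S_\delta$ for some $\delta\geq1$. Hence:
\begin{equation}\label{degree}
\text{if $f$ is a quotient of elements of $S_e$, then $g^*f$ is a quotient of elements of $S_{\delta e}$.}
\end{equation}
Fix a non-zero $s\in S_1$. For a homogeneous $q\in S$, write $Y_q=\{q\neq0\}$.

\begin{lem}\label{opens}
There are non-zero homogeneous $q,q'\in S$, both divisible by $s$, such that $g$ is an isomorphism $Y_q\to Y_{q'}$.
\end{lem}

\begin{proof}
Choose $q_0$ divisible by $s$ such that $g$ is an open immersion of $Y_{q_0}$ into $Y_s$. Then choose $q'$ divisible by $s$ with $Y_{q'}\subset g(Y_{q_0})$. The function $g^*(q'/s^{\deg q'})$ is regular on $Y_{q_0}$, so it equals $q_1/q_0^e$ for some homogeneous $q_1$. Take $q=q_0q_1$.
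\end{proof}

\subsection{The cone}
Let $d=\deg q$. We use one of two graded rings $R$, and put $X=\Spec R$.

\smallskip
\emph{Type I.} For arbitrary $Y$, let $R=\bigoplus_eS_e\otimes\CC[w_1,w_2]_e$, so that $X$ is the cone over $Y\times\PP^1$. Put $u_i=sw_i$ and $h=q^2(w_1w_2)^d$.

\emph{Type II.} For $Y=\PP^l$ and $L=\OO(1)$, let $R=S[w]$, so that $X=\CC^{l+2}$. Put $u_1=s$, $u_2=w$ and $h=qw^d$.

\smallskip
In both cases, define $a$ from $q'$ in the same way as $h$ is defined from $q$. The following facts are immediate.
\begin{enumerate}
\item[(i)] $X$ is a normal cone of dimension $n$, smooth outside $0$, with function field $\CC(Y)(u_1,u_2)$.
\item[(ii)] $R_1$ generates $R$, contains $u_1$ and $u_2$, and is spanned by elements $cu_i$ with $c$ regular on $Y_s$.
\item[(iii)] In the coordinates $(y,u_1,u_2)$, we have $X_h=Y_q\times(\CC^*)^2$ and $X_a=Y_{q'}\times(\CC^*)^2$.
\item[(iv)] $h=\chi(y)(u_1u_2)^d$, where $\chi$ is a unit on $Y_q$.
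\end{enumerate}

\subsection{The germ}
For a positive integer $N$, define $F:X_h\to X_a$ by
\begin{equation}\label{germ}
F(y,u_1,u_2)=\big(g(y),\ h^Nu_1,\ h^Nu_2^{-1}\big).
\end{equation}
By (iv), the last two components are monomials in $u_1,u_2$ multiplied by the unit $\chi^N$. Their matrix of exponents is
\[
A=\begin{pmatrix}m+1&m\\ m&m-1\end{pmatrix},\qquad m=Nd .
\]
As $\det A=-1$, the map $F$ is an isomorphism.

A generator $cu_i$ as in (ii) pulls back to $h^N(g^*c)u_i^{\pm1}$. The finitely many elements $(g^*c)u_i^{\pm1}$ lie in $R_h$ and do not depend on $N$. We may therefore fix $N$ so large that
\begin{equation}\label{large}
F^*\mm\subset h^{\delta+1}R .
\end{equation}
Then $F$ extends to an admissible morphism $X\to X$. We denote by $M_g$ any manifold $M(\pi,\sigma)$ obtained from it by Lemma \ref{data}. It depends on the choices made, and the statements below hold for all of them. If $Y$ is rational, we may conjugate $g$ to a Cremona transformation and use Type II.

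\begin{thm}\label{existence}
The manifold $M_g$ is compact of dimension $l+2$, carries a non-exact lcK metric, and has fundamental group $\pi_1(Y)\rtimes\ZZ$. In Type II it is a Kato manifold.
\end{thm}

\begin{proof}
The metric is given by Theorem \ref{lck}. In Type II we have $X=\CC^n$, so $M_g$ is a Kato manifold and its fundamental group is $\ZZ$.

In Type I, the total space $Z$ of $L^{-1}\oplus L^{-1}$ is a resolution of $X$, whose exceptional set $Y$ has codimension two. Replacing $\sigma(X)\subset\hat X$ by $Z$ gives another resolution $\hat Z$ of $X$. Up to homotopy, $W$ is the complement of a submanifold of codimension two in the part of $\hat Z$ lying over $B_r$. Proper modifications between manifolds preserve fundamental groups, so $\pi_1(W)=\pi_1(Z)=\pi_1(Y)$.

Both boundary components of $W$ are $S^3$-bundles over $Y$. Their inclusions in $W$ induce the identity and the automorphism $g_*$ of $\pi_1(Y)$, respectively. The claim follows from van Kampen's theorem.
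\end{proof}

\section{Analytical invariants}\label{secInv}

The largest eigenvalue $\alpha=m+\sqrt{m^2+1}$ of $A$ is irrational. It has an eigenvector $(\nu_1,\nu_2)$ with positive entries, and $\nu_1/\nu_2$ is irrational.

By (ii), the elements of $R_e$ are homogeneous polynomials of degree $e$ in $u_1,u_2$ over $\CC(Y)$. Expansion in homogeneous parts thus gives an embedding
\[
\OO\subset\CC(Y)[[u_1,u_2]].
\]
For $f=\sum f_{ij}u_1^iu_2^j\neq0$, put
\[
v(f)=\min\{i\nu_1+j\nu_2 : f_{ij}\neq0\}.
\]

\begin{lem}\label{valuation}
The valuation $v$ extends to $\KK$, is positive on $\nn$, and satisfies $v\circ\gamma^*=\alpha v$. Its rational rank is $2$. The subfield $\CC(Y)\subset\KK$ maps isomorphically onto the residue field, and $\gamma^*$ acts on it as $g^*$.
\end{lem}

\begin{proof}
By \eqref{germ}, $F^*$ acts as $g^*$ on coefficients. It sends a monomial of weight $t$ to a non-zero multiple of a monomial of weight $\alpha t$. So $v\circ F^*=\alpha v$ on $\Frac\OO$. By Lemma \ref{end}, the rule $v(f)=\alpha^{-j}v((\gamma^*)^jf)$, for large $j$, extends $v$ to $\KK$, and the extension is positive on $\nn$.

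Distinct monomials have distinct weights. Hence, on $\Frac\OO$, the value group is $\ZZ\nu_1+\ZZ\nu_2$ and the residue field is $\CC(Y)$. Since $\gamma^*$ acts bijectively on both, they do not change on passing to $\KK$.
\end{proof}

\begin{thm}\label{invariants}
We have $\CC(M_g)=\CC(Y)^g$ and, for every $p\geq1$,
\[
H^0\big(M_g,(\Omega^1)^{\otimes p}\big)=H^0\big(Y,(\Omega^1)^{\otimes p}\big)^g .
\]
In particular, the Kodaira dimension of $M_g$ is $-\infty$.
\end{thm}

\begin{proof}
Let $f\in\KK$ be non-zero and invariant. Then $v(f)=\alpha v(f)$, so $v(f)=0$. Its residue $f_0\in\CC(Y)$ is $g$-invariant. The difference $f-f_0$ is invariant and has positive valuation, hence it vanishes. By Lemma \ref{end}, this proves the first equality.

A non-zero holomorphic covariant tensor on $M_g$ gives an $F$-invariant tensor $\tau$ on $B_r\setminus\{0\}$. Let $y_1,\dots,y_l$ be a transcendence basis of $\CC(Y)$, and expand $\tau$ in the frame
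\[
dy_1,\ \dots,\ dy_l,\ \frac{du_1}{u_1},\ \frac{du_2}{u_2}.
\]
The coefficients lie in $\Frac\OO$, and $F^*$ acts on the frame by an invertible matrix over $\CC(Y)$. So $F^*$ multiplies the least valuation of the coefficients by $\alpha$. The argument used for functions shows that all coefficients lie in $\CC(Y)$.

Under the natural morphism $Y_q\times\CC^2\to X$, the general point of the divisor $\{u_i=0\}$ is sent to $X\setminus\{0\}$. The pull-back of $\tau$ is holomorphic there, so no term of $\tau$ involves $du_i/u_i$. Thus $\tau$ comes from a $g$-invariant rational tensor on $Y$. This tensor is holomorphic, because near every point of $Y$ the map $X\dashrightarrow Y$ has a holomorphic section with values in $B_r\setminus\{0\}$.

Conversely, a $g$-invariant holomorphic tensor on $Y$ pulls back under the meromorphic map $\tilde M_0\dashrightarrow Y$ to a $\gamma$-invariant holomorphic tensor. Finally, a non-zero pluricanonical form is a covariant tensor which cannot come from $Y$.
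\end{proof}

\begin{rmk}
For $g=\mathrm{id}$, the algebraic reduction of $M_g$ is $Y$. The case $Y=\PP^{n-2}$ is the analogue of the rank two manifolds of \cite{IOP}.
\end{rmk}

\section{Recovering the birational map}\label{secRec}

We show that $v$ is intrinsic. For a valuation, denote by $\operatorname{ab}$ the sum of its rational rank and of the transcendence degree of its residue field over $\CC$. On a function field of dimension $e$, we have $\operatorname{ab}\leq e$. If equality holds and the valuation is non-trivial, then it is a monomial valuation at some scheme-theoretic point of a smooth projective model \cite[Proposition 2.8]{ELS}. By Lemma \ref{valuation}, $\operatorname{ab}(v)=n$.

\begin{prop}\label{unique}
Let $v'$ be a valuation of $\KK$ which is positive on $\nn$, has $\operatorname{ab}(v')=n$, and satisfies $v'\circ\gamma^*=\beta v'$ for some $\beta>0$. Then $v'$ is a positive multiple of $v$.
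\end{prop}

\begin{proof}
Put $c=\min_iv'(x_i)>0$. Since $v'\geq0$ on $\OO$, we have $v'\geq ec$ on $\mm^e\OO$. From \eqref{large} we get
\[
\beta c=\min_iv'(F^*x_i)\geq(\delta+1)v'(h)\geq(\delta+1)c ,
\]
so that $\beta>\delta$.

Choose $n$ elements of $\KK$ which witness $\operatorname{ab}(v')=n$: some with rationally independent values, and the others of value $0$ with algebraically independent residues. After applying a power of $\gamma^*$, they lie in $\Frac\OO$. Truncating their numerators and denominators at high order changes neither the values nor the residues. Hence the restriction of $v'$ to $\CC(Y)(u_1,u_2)$ has $\operatorname{ab}=n$. Let $w$ be the restriction of $v'$ to $\CC(Y)$. Abhyankar's inequality for an extension of transcendence degree two gives $\operatorname{ab}(w)=l$.

Suppose that $w$ is non-trivial. It is then monomial at a point $\xi$ of a smooth projective model $Y_1\to Y$. On the local ring at $\xi$, it is bounded by a constant multiple of the order of vanishing. The multiplicity at $\xi$ of the divisor of an element of $S_e$ is at most the degree of that divisor in a fixed projective embedding of $Y_1$, and this degree is proportional to $e$. So there is a constant $C$ such that $|w(f)|\leq Ce$ whenever $f\neq0$ is a quotient of elements of $S_e$. By \eqref{degree},
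\[
\beta^j|w(f)|=\big|w\big((g^*)^jf\big)\big|\leq C\delta^je\qquad\text{for all }j\geq0 .
\]
Since $\beta>\delta$, we get $w(f)=0$ for all $f$, a contradiction.

Thus $v'$ is trivial on $\CC(Y)$. By \eqref{germ}, the vector $(v'(u_1),v'(u_2))$ is then an eigenvector of $A$ with eigenvalue $\beta$, and its entries are positive. So $\beta=\alpha$, and after rescaling $v'(u_i)=\nu_i$. Distinct monomials have distinct values, hence $v'=v$ on $R$. The equality extends to $\OO$ by truncation, and to $\KK$ by Lemma \ref{end}.
\end{proof}

\begin{lem}\label{bimero}
Let $M$ and $M'$ come from Kato data over cones, and suppose that both have fundamental group $\ZZ$. Suppose that $\tilde M/\langle\gamma^e\rangle$ is bimeromorphic to $M'$ for some $e\geq1$. Then there is a $\CC$-isomorphism $\KK\to\KK'$ which sends $\nn$ onto $\nn'$ and conjugates $(\gamma^*)^e$ to $\gamma'^*$.
\end{lem}

\begin{proof}
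The two compact manifolds have a common smooth modification, with the same fundamental group. Its universal cover is a proper modification of both $\tilde M$ and $\tilde M'$. This matches their ends, the meromorphic germs at the ends, and the holomorphic germs tending to $0$.

By Lemma \ref{end}, non-zero holomorphic germs tending to $0$ exist only at the positive end. So the positive ends correspond. Then so do $\gamma^e$ and $\gamma'$, which are the generators of the deck groups moving points towards these ends.
\end{proof}

\begin{thm}\label{rigidity}
Let $g$ and $g'$ be birational self-maps of simply connected projective manifolds $Y$ and $Y'$. If $M_g$ and $M_{g'}$ are bimeromorphic, there is a birational map $Y\dashrightarrow Y'$ conjugating $g$ to $g'$.
\end{thm}

\begin{proof}
Both manifolds have fundamental group $\ZZ$, by Theorem \ref{existence}. Identify $\KK$ and $\KK'$ by Lemma \ref{bimero}. The valuation of $M_{g'}$ satisfies the hypotheses of Proposition \ref{unique}, so it is proportional to that of $M_g$. The two residue fields are therefore isomorphic, compatibly with the action of $\gamma^*$. By Lemma \ref{valuation}, they are $(\CC(Y),g^*)$ and $(\CC(Y'),g'^*)$.
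\end{proof}

\begin{cor}
For every $n\geq3$, the conjugacy classes of the Cremona group of $\PP^{n-2}$ inject into the set of bimeromorphism classes of $n$-dimensional lcK Kato manifolds.
\end{cor}

\begin{proof}
Choose a manifold $M_g$ of Type II for one element $g$ in each class.
\end{proof}

\section{Global spherical shells and rationality}\label{secGSS}

Let $K\supset\CC$ be a field. Two $K$-points of a projective scheme over $\CC$ are \emph{$R$-equivalent} if they can be joined by a chain of morphisms from $\PP^1_K$, each linking two $K$-points.

Let $\OO_n$ be the ring of convergent power series in $n$ variables. By \cite{H}, a rational map from $\Spec\OO_n$ to a projective variety becomes a morphism on a scheme $T$ obtained from $\Spec\OO_n$ by finitely many blow-ups with regular centres. Let $T_0$ be the fibre of $T$ over the closed point. The following fact is well known.

\begin{lem}\label{fibre}
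For every field $K\supset\CC$, any two $K$-points of $T_0$ are $R$-equivalent.
\end{lem}

\begin{proof}
We argue by induction on the number of blow-ups. Let $T'\to T$ be one more blow-up with regular centre. Its fibre over a point with values in any field is a projective space over that field. Hence every morphism $\PP^1_K\to T_0$ lifts to $T'_0$ at the generic point, and then everywhere by properness. Moreover, two distinct $K$-points of $T'_0$ with the same image lie on a line. So chains in $T_0$ lift to chains in $T'_0$ with prescribed endpoints.
\end{proof}

\begin{thm}\label{obstruction}
Let $Y$ be simply connected, and put $K=\CC(Y)$. Suppose that a finite unramified cover of $M_g$ is bimeromorphic to a Kato manifold. Then the generic point of $Y$ is $R$-equivalent in $Y(K)$ to a complex point. In particular, $Y$ is rationally connected and has a decomposition of the diagonal.
\end{thm}

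\begin{proof}
We may assume that the Kato manifold comes from a Kato data over $\CC^n$. By Lemmas \ref{bimero} and \ref{end}, the field $\KK$ of $M_g$ contains $\OO_n$, the maximal ideal of $\OO_n$ lies in $\nn$, and for some $e\geq1$ we have
\[
\KK=\bigcup_{j\geq0}(\gamma^*)^{-ej}\Frac\OO_n .
\]
The subfield $K$ is finitely generated over $\CC$ and satisfies $\gamma^*K=K$. Therefore $K\subset\Frac\OO_n$. This inclusion defines a rational map $\Spec\OO_n\dashrightarrow Y$, which we resolve to a morphism $f:T\to Y$.

The valuation $v$ dominates $\OO_n$ and has residue field $K$. By the valuative criterion of properness, its centre gives a point $\xi\in T_0(K)$. Since $K$ maps identically onto the residue field, $f(\xi)$ is the generic point of $Y$. By Lemma \ref{fibre}, $\xi$ is $R$-equivalent to a complex point of $T_0$. Applying $f$ proves the first claim.

Specializing the chain shows that $Y$ is rationally chain connected, hence rationally connected \cite[IV.3.10]{Ko}. Finally, $R$-equivalent points are rationally equivalent, and this gives the decomposition of the diagonal \cite[Proposition 1.4]{CP}.
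\end{proof}

\begin{cor}
Let $Y$ be a simply connected projective surface. Then $M_g$ can be chosen bimeromorphic to a Kato manifold if and only if $Y$ is rational. If instead $Y$ is a very general quartic threefold, then no finite unramified cover of any $M_g$ is bimeromorphic to a Kato manifold, although $Y$ is rationally connected.
\end{cor}

\begin{proof}
Rationally connected surfaces are rational. A very general quartic threefold is simply connected, and it has no decomposition of the diagonal by \cite{CP}.
\end{proof}

We finish with the algebraic reductions of arbitrary Kato manifolds.

\begin{thm}\label{reduction}
\begin{enumerate}
\item[(a)] The algebraic reduction of any Kato manifold of dimension $n\geq2$ is rationally connected.
\item[(b)] For every Cremona transformation $g$ of $\PP^l$, the field $\CC(\PP^l)^g$ is the field of meromorphic functions of an lcK Kato manifold of dimension $l+2$.
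\item[(c)] Every stably rational variety is the algebraic reduction of an lcK Kato manifold.
\item[(d)] There is an lcK Kato manifold of dimension $6$ whose algebraic reduction is the Artin--Mumford threefold, and so is not stably rational.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We may assume that the manifold comes from a Kato data over $\CC^n$, with germ $F$. Let $V$ be a smooth projective model of its field of meromorphic functions. By Lemma \ref{end}, we obtain a meromorphic germ $f:(\CC^n,0)\dashrightarrow V$ with Zariski dense image and $f\circ F=f$. Resolve it on $T$, which we now view as a proper modification of a small ball $B$.

Let $\Sigma\subset B$ be a proper analytic subset outside which $T\to B$ is an isomorphism. Since $F$ is generically a local biholomorphism, each $F^{-j}(\Sigma)$ is a proper analytic subset. Take $x$ outside all of them. Then $f(F^j(x))=f(x)$ for all $j$. As $F^j(x)\to0$, the lifts of these points to $T$ accumulate on $T_0$. Hence $f(x)\in f(T_0)$.

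Such points $x$ are dense in $B$, and $f(T_0)$ is Zariski closed. So $f(T_0)=V$. By Lemma \ref{fibre}, $V$ is rationally chain connected, and therefore rationally connected.

(b) This follows from Theorems \ref{existence} and \ref{invariants} in Type II.

(c) Suppose that $V\times\CC^e$ is rational, with $e\geq1$. Let $g$ act trivially on $V$ and multiply the coordinates of $\CC^e$ by distinct prime numbers. Its field of invariants is $\CC(V)$, and (b) applies.

(d) The Artin--Mumford threefold $V$ is birational to the variety of pairs consisting of a quadric in a general web of quadric surfaces in $\PP^3$ and one of its two rulings. It is not stably rational; see \cite{AM} and \cite{Be}. A general line of $\PP^3$ lies on exactly one quadric of the web. This gives a rational map from the Grassmannian of lines, a rational fourfold, to $V$. Its generic fibre is a smooth conic $C$ over $K=\CC(V)$.

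The group of $K$-automorphisms of $C$ is $D^*/K^*$ for a quaternion algebra $D$ over $K$. Take $i\in D$ of reduced trace zero with $i^2=b\in K^*$. Choose $t\in K^*$ such that $b/t^2\notin\CC$. For the element $t+i$, the square of the reduced trace divided by the reduced norm is $4t^2/(t^2-b)$, which is not in $\CC$. For an element of finite order in $D^*/K^*$, this quantity lies in $\CC$. So $t+i$ defines an automorphism $g$ of $C$ of infinite order.

Since $K$ is algebraically closed in $K(C)$, any larger subfield of $K(C)$ has finite index, and so cannot be fixed by $g$. Thus $K(C)^g=K$. As $K(C)\cong\CC(\PP^4)$, we conclude by (b).
\end{proof}

\end{document}
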